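\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{On the Eichler--Zagier isomorphism for meromorphic Jacobi forms}
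\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{meromorphic Jacobi forms, almost harmonic Maass forms, theta decomposition}

\begin{abstract}
Olivetto proved that the canonical Fourier coefficients of a meromorphic Jacobi form $\phi$ with torsion poles are holomorphic parts of almost harmonic Maass forms. In this paper, we give the sharp form of this theorem and its converse. For arbitrary poles, the coefficients depend only on the part $\phi^{\ev}$ of $\phi$ fixed by an explicit involution, and they determine $\phi^{\ev}$. Olivetto's conclusion holds if and only if the poles of $\phi^{\ev}$ are torsion, and their order gives the smallest possible depth. We also identify the almost harmonic Maass forms that occur. This extends the Eichler--Zagier isomorphism to Jacobi forms with torsion poles of any order.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

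Eichler and Zagier \cite{EZ} showed that a holomorphic Jacobi form of weight $k\in\Z$ and index $M\in\mathbb N$ has a \emph{theta decomposition}
\begin{equation}\label{eq:theta}
\phi(z;\tau)=\sum_{\ell\bmod 2M}h_\ell(\tau)\theta_{M,\ell}(z;\tau),\qquad
\theta_{M,\ell}(z;\tau):=\sum_{r\equiv\ell\bmod 2M}q^{\frac{r^2}{4M}}\zeta^r .
\end{equation}
Here $e(x):=e^{2\pi ix}$, $q:=e(\tau)$ and $\zeta:=e(z)$. Their theorem makes three assertions: $(h_\ell)_\ell$ is a vector-valued modular form of weight $k-\frac12$, it determines $\phi$, and every vector-valued modular form of the right type occurs.

When $\phi$ has poles in $z$, the first assertion has been studied in depth. Zwegers \cite{Zw} related the Fourier coefficients of $\phi$ to real-analytic modular forms. Dabholkar, Murthy, and Zagier \cite{DMZ} introduced the \emph{canonical Fourier coefficients}
\begin{equation}\label{eq:canonical}
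h_\ell(\tau):=q^{-\frac{\ell^2}{4M}}\int_{-\frac{\ell\tau}{2M}}^{-\frac{\ell\tau}{2M}+1}\phi(z;\tau)\zeta^{-\ell}\,dz .
\end{equation}
If the path meets a pole, one averages the integrals just above and just below it. They proved that the $h_\ell$ are mixed mock modular forms if the poles have order at most two and are \emph{torsion}, that is, of the form $z=\alpha\tau+\beta$ with $\alpha,\beta\in\Q$.

Poles of higher order occur in the Kac--Wakimoto characters, for which Bringmann and Folsom \cite{BF} introduced almost harmonic Maass forms. Olivetto \cite{Ol} then treated all $\phi$ with torsion poles. He proved that if the poles have order at most $N$, the $h_\ell$ are the holomorphic parts of a vector-valued almost harmonic Maass form of depth at most $\lfloor\frac{N-1}2\rfloor$. Related work covers harmonic Maass--Jacobi forms \cite{BRR}, negative index \cite{BRZ}, half-integral index \cite{CD}, and Appell functions of general lattices \cite{CM}.

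We find the exact hypothesis and the exact depth in Olivetto's theorem, and we prove the analogues of the other two assertions of Eichler and Zagier. All the answers involve the involution
\begin{equation}\label{eq:star}
\phi^*(z;\tau):=\frac1M\sum_{a,b\bmod M}e\Big(\frac{ab}M\Big)q^{\frac{a^2}M}\zeta^{-2a}\,\phi\Big(-z+\frac{a\tau+b}M;\tau\Big),
\qquad \phi^{\ev}:=\frac{\phi+\phi^*}2 .
\end{equation}
This is the Eichler--Zagier operator $W_M$ followed by $z\mapsto-z$, and it fixes every form without poles. The action of such operators on meromorphic forms is considered in \cite{DMZ} and \cite[Section 3.4]{CDH}. The elementary fact that $\phi$ and $\phi^*$ have the same coefficients is implicit there.

\begin{theorem}\label{thm:1}
Let $\phi$ be a meromorphic Jacobi form of weight $k\in\Z$ and index $M\in\mathbb N$ for a congruence subgroup $\Gamma$, with arbitrary poles. Let $U\subset\HH$ be non-empty and open.
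\begin{enumerate}
\item The $h_\ell$ agree on $U$ with holomorphic parts of almost harmonic Maass forms if and only if all poles of $\phi^{\ev}$ are torsion. They are then, on all of $\HH$, the holomorphic parts of a vector-valued almost harmonic Maass form $\widehat{\mathbf h}(\phi)$ of weight $k-\frac12$ for $\Gamma$.
\item In that case, if the highest order of a pole of $\phi^{\ev}$ is $N\ge1$, the smallest depth of any almost harmonic Maass form of weight $k-\frac12$ with holomorphic part $(h_\ell)_\ell$ is exactly $\lfloor\frac{N-1}2\rfloor$.
\item The $h_\ell$ all vanish on $U$ if and only if $\phi^{\ev}=0$.
\end{enumerate}
\end{theorem}

To state the converse, write $\tau=u+iv$. Let $\mathcal S$ be the space of functions $C:\Q\to\C$ that are supported on $\frac1L\Z$ and have period $L$, for some $L\in\mathbb N$. For $\nu\in\{1,2\}$ consider the space
\[
\Theta_\nu:=\Big\{\sum_{\alpha\in\Q}C(\alpha)\alpha^{2-\nu}q^{M\alpha^2}:C\in\mathcal S\Big\}
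\]
of unary theta series of weight $\frac52-\nu$. Let $\cA_w$ consist of the smooth functions $F$ that are modular of weight $w$ for some congruence subgroup, have at most linear exponential growth at the cusps, and satisfy
\begin{equation}\label{eq:anomaly}
\frac{\partial F}{\partial\overline\tau}=\sum_j A_j\,v^{\frac12-\nu_j}\,\overline{g_j}.
\end{equation}
Here the sum is finite, $g_j\in\Theta_{\nu_j}$, and $A_j$ is an almost holomorphic modular form of weight $w+\frac12-\nu_j$. Let $\mathbf A_{k-\frac12,M}(\Gamma)$ be the space of vectors $(F_\ell)_{\ell\bmod 2M}$ with entries in $\cA_{k-\frac12}$ for which $\sum_\ell F_\ell\theta_{M,\ell}$ transforms as a Jacobi form of weight $k$ for $\Gamma$.

\begin{theorem}\label{thm:2}
Let $J^{\rm tor}_{k,M}(\Gamma)$ be the space of meromorphic Jacobi forms with torsion poles of any order. Then
\[
\widehat{\mathbf h}:\big\{\phi\in J^{\rm tor}_{k,M}(\Gamma):\phi^*=\phi\big\}\longrightarrow\mathbf A_{k-\frac12,M}(\Gamma)
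\]
is an isomorphism. Moreover, with $\wp$ the Weierstrass function, $\phi\mapsto\big(\widehat{\mathbf h}(\phi),\widehat{\mathbf h}(\wp'(Mz)\phi)\big)$ is an isomorphism
\[
J^{\rm tor}_{k,M}(\Gamma)\cong\mathbf A_{k-\frac12,M}(\Gamma)\oplus\mathbf A_{k+\frac52,M}(\Gamma).
\]
\end{theorem}

\begin{remark}
One cannot replace $\phi^{\ev}$ by $\phi$ in Theorem \ref{thm:1}. Take a holomorphic Jacobi form $\chi\ne0$ of index $M$ and put $\phi=\wp'(Mz)\wp(Mz)^n\chi$. Then $\phi^*=-\phi$, so all $h_\ell$ vanish. For $n\gg0$ this form has torsion poles of large order. For $n\ll0$ it has poles at the zeros of $\wp(Mz)$. These are not torsion, because $\wp(\alpha\tau+\beta)$ has a non-zero limit as $v\to\infty$ for every $(\alpha,\beta)\in\Q^2\setminus\Z^2$.
\end{remark}

\begin{remark}
Theorem \ref{thm:3} gives these results for each coefficient separately, describes the inverse of $\widehat{\mathbf h}$, and decides when the word ``almost'' can be dropped. We treat only one elliptic variable. The proofs do not use the results of \cite{Ol}.
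\end{remark}

In Section 2, we recall almost harmonic Maass forms and show how to read off the depth from the holomorphic part. Section 3 contains the facts we need about Jacobi forms and the involution. In Section 4, we construct Jacobi forms with prescribed shadows and use them to decompose forms with torsion poles. Section 5 deals with the remaining poles. The theorems are proved in Section 6.

\section{Almost harmonic Maass forms}

\subsection{Definitions}
For $\kappa\in\frac12\Z$, we call a function $f$ on $\HH$ \emph{modular of weight} $\kappa$ if $\eta^{-2\kappa}f$ is invariant under some congruence subgroup, where $\eta$ is Dedekind's function. This covers all levels, all Dirichlet characters, and the theta multiplier. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$, the function $f|_\kappa\gamma:=(c\tau+d)^{-\kappa}f(\gamma\tau)$ is again modular of weight $\kappa$. We use principal branches, and we write $\cM_\kappa$ for the space of weakly holomorphic modular forms of weight $\kappa$. We also put $S:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $D:=\frac1{2\pi i}\frac\partial{\partial\tau}$ and $(x)_n:=x(x+1)\cdots(x+n-1)$.

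A \emph{harmonic weak Maass form} of weight $\kappa$ is a smooth modular function $H$ of weight $\kappa$, of at most linear exponential growth at the cusps, whose \emph{shadow} $\xi H:=2iv^\kappa\overline{\partial_{\overline\tau}H}$ is holomorphic. Then $\xi H\in\cM_{2-\kappa}$. The Fourier expansion \cite[Section 3]{BrF} can be written as
\begin{equation}\label{eq:fourier}
H=H^++\sum_{r\gg-\infty}a(r)q^{-r}W_r(\tau-\overline\tau),\qquad W_r'(t)=-e(rt)t^{-\kappa}.
\end{equation}
The \emph{holomorphic part} $H^+$ is a Laurent series in some $q^{1/L}$, and $r$ runs through $\frac1L\Z$. Up to a non-zero constant, $\overline{a(r)}$ is the $r$-th coefficient of $\xi H$. For $r>0$ the primitive $W_r$ is the one vanishing at $i\infty$. For $r=0$ and $\kappa\neq1$ it is a multiple of $t^{1-\kappa}$. In the other cases any fixed choice of primitive will do.

An \emph{almost holomorphic modular form} of weight $w$ is a finite sum $A=\sum_af_a\widehat E_2^a$ with $f_a\in\cM_{w-2a}$ and $\widehat E_2:=E_2-\frac3{\pi v}$. Its holomorphic part is the quasimodular form $A^+=\sum_af_aE_2^a$, which determines the $f_a$. Quasimodular forms of different weights are linearly independent (see \cite{KZ}). Let $R=-4\pi D+\frac\kappa v$ be the raising operator on weight $\kappa$. The next definition is that of \cite{BF}, with the conventions of \cite{Ol}.

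\begin{definition}
An almost harmonic Maass form of weight $w$ and depth at most $d$ is a finite sum $\sum_jA_jR^{n_j}H_j$ of terms of weight $w$, where $n_j\le d$, the $A_j$ are almost holomorphic modular forms, and the $H_j$ are harmonic weak Maass forms. Its holomorphic part is $\sum_jA_j^+(-4\pi D)^{n_j}H_j^+$.
\end{definition}

Our lower bounds apply to every such representation, with $H_j$ of any weights and any shadows.

We work with the Serre derivative $\cD:=D-\frac\kappa{12}E_2$ on weight $\kappa$. It raises the weight by $2$, commutes with the slash operators, and obeys the Leibniz rule. We have
\begin{equation}\label{eq:serre}
R=-4\pi\Big(\cD+\frac\kappa{12}\widehat E_2\Big),\qquad \cD\widehat E_2=-\frac1{12}\big(\widehat E_2^2+E_4\big).
\end{equation}
The same identities hold with $-4\pi D$ and $E_2$ in place of $R$ and $\widehat E_2$. Hence the forms of depth at most $d$ are the sums of terms $f\widehat E_2^a\cD^nH$ with $f$ weakly holomorphic and $n\le d$. The holomorphic part of such a term is $fE_2^a\cD^nH^+$.

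\subsection{Independence of holomorphic parts}

\begin{proposition}\label{pro:indep}
Let $H_1,H_2,\dots$ be finitely many harmonic weak Maass forms of weights $\kappa_j\in\frac12+\Z$, with linearly independent shadows. Suppose that
\begin{equation}\label{eq:relation}
\sum_{j,a,n}f_{j,a,n}E_2^a\cD^nH_j^+=X,\qquad f_{j,a,n}\in\cM_{w-2a-2n-\kappa_j}.
\end{equation}
Here the sum is finite, and $X$ is a finite sum of terms $fE_2^a\cD^nH^+$ of weight $w$ in which $H$ has integral weight ($H=1$ is allowed). Then all $f_{j,a,n}$ vanish.
\end{proposition}

\begin{proof}
We first describe $H^+$ near the cusp $0$, for $H$ as in \eqref{eq:fourier} of any weight. The series
\[
H^-(\tau,\tau'):=\sum_ra(r)q^{-r}W_r(\tau-\tau')
\]
is holomorphic for $\im\tau'<\min(0,\im\tau)$. Let $\widetilde H:=H|_\kappa S$ have coefficients $\widetilde a(r)$. The identity defining $\widetilde H$ remains valid when $\overline\tau$ is replaced by an independent variable $\tau'$. Taking $\tau'=-i$ gives
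\[
H^+|_\kappa S=\widetilde H^++\widetilde H^-(\tau,-i)-\tau^{-\kappa}H^-(-1/\tau,-i).
\]
Put $t:=\tau+i$ and let $u\to+\infty$ with $v$ in a compact set. The last term is $t^{-\kappa}$ times a convergent power series in $1/t$. For $r\ne0$, $W_r(t)$ is the integral of $e(rx)x^{-\kappa}$ from $t$ to $t+\sgn(r)i\infty$, up to an additive constant if $r<0$. We integrate by parts repeatedly; the error terms can be summed because $\widetilde a(r)e^{-2\pi r}$ decays exponentially. We find that $H^+|_\kappa S$ is the sum of a periodic holomorphic function, a multiple of $\log t$ (only if $\kappa=1$), and a function with the asymptotic expansion
\begin{equation}\label{eq:asymp}
P_H\sim t^{1-\kappa}G(1/t)-\sum_{m\ge0}(\kappa)_m\,t^{-\kappa-m}\sum_{r\ne0}\frac{\widetilde a(r)e^{-2\pi r}}{(2\pi ir)^{m+1}},
\end{equation}
where $G$ is a convergent power series. By Cauchy's estimates, this expansion may be differentiated.

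Now apply $|_wS$ to \eqref{eq:relation}, use $E_2|_2S=E_2+\frac6{\pi i\tau}$, and multiply by a large power $\tau^B$. Fix $\tau_0\in\HH$ and let $\tau\to\infty$ in $\tau_0+L\mathbb N$, where $L$ is a common period of all the periodic functions involved. These functions become constants, and we obtain
\[
\sum_{j,n}p_{j,n}(t)\,\partial_t^nP_{H_j}=Y.
\]
Here the $p_{j,n}(t)=\sum_bp_{j,n,b}t^b$ are polynomials, and the asymptotic expansion of $Y$ contains only terms $t^m$ and $t^m\log t$ with $m\in\Z$. So the coefficient of $t^{-s}$ on the left vanishes for all $s\in\frac12+\Z$. By \eqref{eq:asymp}, there is a $K>0$ such that, as $s\to\infty$,
\begin{equation}\label{eq:dirichlet}
\sum_{r\ne0}\frac{e^{-2\pi r}Q_r(s)}{(2\pi ir)^{s+\frac12}}=O\Big(\frac{K^s}{\Gamma(s)}\Big),
\end{equation}
where
\[
Q_r(s):=\sum_b\frac{(s)_b\,c_b(r)}{(2\pi ir)^b},\qquad
c_b(r):=\sum_{j,n}\frac{(-1)^np_{j,n,b}}{\Gamma(\kappa_j)}\,\widetilde a_j(r)(2\pi ir)^{n+\kappa_j-\frac12}.
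\]
Suppose that some polynomial $Q_r$ is non-zero, and take $|r|$ minimal. Then \eqref{eq:dirichlet} gives
\[
e^{-2\pi r}Q_r(s)+(-1)^{s+\frac12}e^{2\pi r}Q_{-r}(s)\longrightarrow0.
\]
Using both parities of $s+\frac12$, we get $Q_r=0$, a contradiction. Hence $c_b(r)=0$ for all $b$ and all $r\ne0$.

Multiply this identity by a large power of $r$ and conjugate. It becomes a linear relation between distinct derivatives $D^mg_j$ of the linearly independent forms $g_j:=\xi\widetilde H_j$. Its coefficients are non-zero multiples of the $\overline{p_{j,n,b}}$. Now $D^mg_j$ is quasimodular, with leading term $12^{-m}(2-\kappa_j)_m\,g_jE_2^m$, and $(2-\kappa_j)_m\neq0$ because $\kappa_j\notin\Z$. These derivatives are therefore linearly independent, and all $p_{j,n}$ vanish.

Finally, suppose that some $f_{j,a,n}$ is non-zero, and take $n$ maximal for this $j$. Then
\[
0=(2\pi i)^np_{j,n}(t)=\sum_a(f_{j,a,n}|S)(\tau_0)\;\tau^{B-a}\Big(E_2(\tau_0)\tau+\frac6{\pi i}\Big)^a .
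\]
The polynomials in $\tau$ on the right are linearly independent. Thus $(f_{j,a,n}|S)(\tau_0)=0$ for every $a$ and every $\tau_0$, a contradiction.
\end{proof}

\subsection{The space $\cA_w$}
Let $\mathcal G$ be the union of a basis of $\Theta_1$ and a basis of $\Theta_2$, and put $\nu(g):=\nu$ for $g\in\mathcal G\cap\Theta_\nu$. For each $g\in\mathcal G$, let $H_g$ be a harmonic weak Maass form of weight $\nu(g)-\frac12$ with shadow $g$. Such forms are constructed in Section 4.1.

\begin{lemma}\label{lem:A}
The space $\cA_w$ consists of the finite sums
\begin{equation}\label{eq:F}
F=f_0+\sum_{g\in\mathcal G}\sum_{n\ge0}f_{g,n}\cD^nH_g,\qquad f_0\in\cM_w,\quad f_{g,n}\in\cM_{w+\frac12-\nu(g)-2n}.
\end{equation}
The coefficients are determined by $F$, and also by $F^+:=f_0+\sum f_{g,n}\cD^nH_g^+$. Moreover:
\begin{enumerate}
\item If $F^+$ is the holomorphic part of an almost harmonic Maass form of weight $w$ and depth at most $d$, then $f_{g,n}=0$ for $n>d$.
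\item If $w\notin\Z$ and $F^+$ is the holomorphic part of a harmonic weak Maass form of weight $w$, then $F-f_0$ is a $\C$-linear combination of forms $H_g$ of weight $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa=\nu(g)-\frac12$. Then $\partial_{\overline\tau}H_g=\frac i2v^{-\kappa}\overline g$, and in weight $\kappa$ we have $\cD v^{-\kappa}=-\frac\kappa{12}\widehat E_2v^{-\kappa}$. Since $\cD$ commutes with $\partial_{\overline\tau}$, \eqref{eq:serre} gives
\[
\partial_{\overline\tau}\cD^nH_g=\tfrac i2B_nv^{-\kappa}\overline g,
\]
where $B_n$ is almost holomorphic of weight $2n$ with leading term $(-12)^{-n}(\kappa)_n\widehat E_2^n$. So every almost holomorphic form is uniquely a combination of the $B_n$ with weakly holomorphic coefficients. Thus the sums \eqref{eq:F} lie in $\cA_w$ and realize every right-hand side of \eqref{eq:anomaly}. Two elements of $\cA_w$ with the same right-hand side differ by an element of $\cM_w$. This proves the first assertion.

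Suppose that $F=0$. In the identity $\partial_{\overline\tau}F=0$, replace $\overline\tau$ by an independent variable $\tau'$. Linearly independent functions of $\tau'$ with a common period remain independent over $\C(\tau')$. Hence $\sum_nf_{g,n}B_n=0$ for each $g$, and all coefficients vanish. If $F^+=0$, they vanish by Proposition \ref{pro:indep}.

For (1) and (2), enlarge the finite family of those $H_g$ that occur in $F$ so that its shadows stay independent and span the shadows of all forms of non-integral weight in the other representation. Each of the latter forms is then a linear combination of members of the family plus a weakly holomorphic form. Proposition \ref{pro:indep} allows us to compare coefficients.
\end{proof}

\section{Jacobi forms}

\subsection{Meromorphic Jacobi forms}
Write $z=x+iy$. For $\gamma\in\SL_2(\Z)$ and $s=(\alpha,\beta)\in\Q^2$, put
\begin{align*}
(\phi|\gamma)(z;\tau)&:=(c\tau+d)^{-k}e\Big(\frac{-Mcz^2}{c\tau+d}\Big)\phi\Big(\frac z{c\tau+d};\gamma\tau\Big),\\
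(\phi|[s])(z;\tau)&:=e\big(M(\alpha^2\tau+2\alpha z+\alpha\beta)\big)\phi(z+\alpha\tau+\beta;\tau).
\end{align*}
By \cite[Theorem 1.4]{EZ},
\begin{equation}\label{eq:group}
\phi|[s]|[s']=e\big(M(\alpha\beta'-\beta\alpha')\big)\phi|[s+s'],\qquad \phi|[s]|\gamma=\phi|\gamma|[s\gamma].
\end{equation}
A \emph{weakly holomorphic Jacobi form} is a holomorphic function, invariant under $\Z^2$ and a congruence subgroup, such that the powers of $q$ in each $\phi|\gamma$ are bounded below.

\begin{definition}
A meromorphic Jacobi form for $\Gamma$ is a quotient of two weakly holomorphic Jacobi forms that is invariant under $\Gamma$ and $\Z^2$, and whose polar set contains no fibre $\C\times\{\tau\}$.
\end{definition}

This includes the forms of \cite{Ol}, whose poles are cleared by a power of $\vartheta(Lz;\tau)$ for some $L$, where $\vartheta$ is the odd Jacobi theta function. Let $\cJ_k$ be the union of the spaces $J^{\rm tor}_{k,M}(\Gamma)$ over all congruence subgroups.

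By \eqref{eq:group}, each $\phi|[s]$ is invariant under a congruence subgroup, and it is again a meromorphic Jacobi form if $2Ms\in\Z^2$. For $\phi\in\cJ_k$ we have
\begin{equation}\label{eq:laurent}
\phi|[s]=a_jz^{-j}+a_{j-1}z^{1-j}+\cdots\quad\Longrightarrow\quad a_j\in\cM_{k-j},\quad a_{j-1}\in\cM_{k-j+1}.
\end{equation}
Indeed, these coefficients are holomorphic on $\HH$ because distinct torsion poles never meet. They are modular because the exponential factor in $\phi|\gamma$ is $1+O(z^2)$. They are meromorphic at the cusps because $\phi$ is a quotient of weakly holomorphic forms.

The next lemma controls arbitrary poles near a cusp.

\begin{lemma}\label{lem:cusp}
Let $\chi\ne0$ be a weakly holomorphic Jacobi form. For large $v$, the following hold.
\begin{enumerate}
\item Modulo $\Z\tau+\Z$, the zeros of $\chi$ are given by finitely many functions $\alpha\tau+\beta(\tau)$, where $\alpha\in\Q$ and $\beta$ is a convergent power series in some $q^{1/L}$.
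\item For each sufficiently small fixed $\delta\ne0$ there is a $K$ with $e^{-Kv}\le|\chi|\le e^{Kv}$ on the line $y=\delta v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the index $m$ of $\chi$ is zero, then $\chi$ does not depend on $z$, so let $m>0$. The support of $\chi=\sum c(n,r)q^n\zeta^r$ is invariant under $(n,r)\mapsto(n+r+m,r+2m)$. Hence $4mn-r^2$ is bounded below on it. For real $\alpha$, the function $n+\alpha r$ therefore attains its minimum $n_\alpha$ at finitely many points of the support, and
\[
\chi(z+\alpha\tau;\tau)=q^{n_\alpha}\big(P_\alpha(\zeta)+o(1)\big)\qquad(v\to\infty)
\]
with a Laurent polynomial $P_\alpha\ne0$. It is a monomial unless $\alpha$ lies in a discrete set of rational numbers. This gives (2).

As $\alpha$ crosses an exceptional value, the exponent of the monomial drops by the number of roots of $P_\alpha$ in $\C^\times$. By the invariance of the support, it drops by $2m$ when $\alpha$ increases by $1$. So the $P_\alpha$ with $0\le\alpha<1$ have $2m$ such roots in total, counted with multiplicity. By the theorems of Weierstrass and Puiseux, they give rise to $2m$ zeros of the stated form. Since $\chi$ has exactly $2m$ zeros modulo the lattice, there are no others.
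\end{proof}

\subsection{The involution}
For a meromorphic Jacobi form $\psi$, let $h(\psi)$ be the mean of the two integrals $\int_{\pm i\delta}^{1\pm i\delta}\psi\,dz$, for small $\delta>0$. It does not change if $z$ is replaced by $-z$ or shifted by a real number. Formula \eqref{eq:canonical} reads $h_\ell=h(\phi|[-\frac\ell{2M},0])$. Define
\begin{equation}\label{eq:psi}
\phi_\ell(z):=\frac1{2M}\sum_{b\bmod 2M}\big(\phi|[-\tfrac\ell{2M},0]\big)\big(z+\tfrac b{2M}\big),\qquad
\psi_\ell(z):=\frac{\phi_\ell(z)+\phi_\ell(-z)}2 .
\end{equation}
We call a meromorphic Jacobi form \emph{reduced} if it is even and has period $\frac1{2M}$ in $z$. The $\psi_\ell$ are reduced.

\begin{lemma}\label{lem:star}
The map $\phi\mapsto\phi^*$ is an involution that commutes with $\SL_2(\Z)$, and
\[
\phi^{\ev}=\sum_{\ell\bmod 2M}\psi_\ell|[\tfrac\ell{2M},0],\qquad h_\ell=h(\psi_\ell).
\]
If all congruence subgroups are allowed, $\phi\mapsto(\psi_\ell)_\ell$ is a bijection from the forms with $\phi^*=\phi$ to the $2M$-tuples of reduced forms.
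\end{lemma}

\begin{proof}
We have $\phi^*(z)=\frac1M\sum_{a,b}(\phi|[\frac aM,\frac bM])(-z)$. By \eqref{eq:group}, the terms depend only on $(a,b)$ modulo $M$, and the operator commutes with $\SL_2(\Z)$.

The function $\phi^{(\ell)}:=\phi_\ell|[\frac\ell{2M},0]$ is the component of $\phi$ on which $z\mapsto z+\frac1{2M}$ acts by $e(\frac\ell{2M})$. So $\phi=\sum_\ell\phi^{(\ell)}$, and $\phi\mapsto(\phi_\ell)_\ell$ is a bijection onto the tuples of forms with period $\frac1{2M}$. Moreover,
\[
\phi^{(\ell)}|[\tfrac aM,\tfrac bM]=e\big(\tfrac{b(a+\ell)}M\big)\,\phi^{(\ell)}|[\tfrac aM,0].
\]
Summing over $b$ leaves only $a\equiv-\ell\pmod M$. Therefore $(\phi^{(\ell)})^*(z)=(\phi_\ell|[-\frac\ell{2M},0])(-z)$, which means that $(\phi^*)_\ell(z)=\phi_\ell(-z)$. All remaining assertions follow.
\end{proof}

If $\phi\in\cJ_k$ has no poles, then \eqref{eq:theta} holds and $\phi_\ell=h_\ell\theta_{M,0}$, so $\phi^*=\phi$. Since $\theta_{M,0}(0;\tau)$ has no zeros, \eqref{eq:laurent} then shows that $h_\ell\in\cM_{k-\frac12}$.

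\section{The functions $\Phi_g(z;\tau)$}

\subsection{Jacobi forms with prescribed shadow}
For $\nu\in\{1,2\}$, let $\cB_\nu$ be the space of $\Phi\in\cJ_\nu$ such that, for every $s=(\alpha,\beta)\in\Q^2$,
\[
\Phi|[s]=e(M\alpha\beta)\,c(\alpha,\beta)(2\pi iz)^{-\nu}+O(1)\qquad(z\to0)
\]
with a constant $c(\alpha,\beta)$. Equivalently,
\begin{equation}\label{eq:polar}
\Phi(\alpha\tau+\beta+\epsilon;\tau)=c(\alpha,\beta)\,q^{-M\alpha^2}e(-2M\alpha\epsilon)(2\pi i\epsilon)^{-\nu}+O(1).
\end{equation}
This space is stable under $\SL_2(\Z)$, under $z\mapsto-z$, and under $[s]$ for $2Ms\in\Z^2$. Put $C_\Phi(\alpha):=\sum_{\beta\in\Q/\Z}c(\alpha,\beta)$. The elliptic transformation law gives
\begin{equation}\label{eq:C}
C_\Phi(\alpha+n)=\sum_{\beta\in\Q/\Z}c(\alpha,\beta)e(-2Mn\beta)\qquad(n\in\Z),
\end{equation}
so $C_\Phi\in\mathcal S$.

\begin{lemma}\label{lem:exist}
For each $s=(\alpha,\beta)\in\Q^2$ there is a form $\Phi_{s,\nu}\in\cB_\nu$ with $c(\alpha,\beta)=1$ and no poles outside $\alpha\tau+\beta+\Z\tau+\Z$.
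\end{lemma}

\begin{proof}
For $t\in\Q^2$ let $\vartheta_t:=\eta^{-3}\vartheta|[t]$, with the slash operator of index $\frac12$. This function has weight $-1$ for a congruence subgroup. For $X\in\Z^2$ it satisfies $\vartheta_t|[X]=\pm e(\det(t,X))\vartheta_t$, where the sign depends only on $X$. Choose $t_1,\dots,t_{2M+\nu}\in\Q^2$ with $\sum t_j=-\nu s$ and $t_j+s\notin\Z^2$. Then $\vartheta_{-s}^{-\nu}\prod_j\vartheta_{t_j}$ lies in $\cJ_{-2M}$ and has the required polar set.

Its leading coefficient in \eqref{eq:laurent} is a non-zero constant times $\prod_j\vartheta_{t_j+s}(0;\tau)$. This has no zeros in $\HH$, so we may divide by it and rescale. That settles $\nu=1$. For $\nu=2$, the coefficient of $z^{-1}$ now lies in $\cM_1$, and we remove it by subtracting a multiple of $\Phi_{s,1}$.
\end{proof}

The next proposition is a version of the results on simple and double poles in \cite[Section 8]{DMZ}, from which we also take the idea of using an orthogonal projection. We give a proof because we need all levels and the exact shadow. For the treatment of the singular integral, compare \cite{LZ}.

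\begin{proposition}\label{pro:shadow}
For $\Phi\in\cB_\nu$, the function $h(\Phi)$ is the holomorphic part of a harmonic weak Maass form $\widehat h(\Phi)$ of weight $\nu-\frac12$, with
\begin{equation}\label{eq:shadow}
\xi\widehat h(\Phi)=\sqrt M\,(4\pi)^{1-\nu}\sum_{\alpha\in\Q}\overline{C_\Phi(\alpha)}\,\alpha^{2-\nu}q^{M\alpha^2}.
\end{equation}
Moreover, the following map commutes with $\SL_2(\Z)$:
\begin{equation}\label{eq:Pi}
\Pi\Phi:=\sum_{\ell\bmod 2M}\widehat h\big(\Phi|[-\tfrac\ell{2M},0]\big)\theta_{M,\ell}.
\end{equation}
\end{proposition}

\begin{proof}
Define $\widehat h(\Phi):=\langle\Phi,\theta_{M,0}\rangle$, where
\[
\langle f_1,f_2\rangle:=2\sqrt{M/v}\int_{\C/(\Z\tau+\Z)}f_1\overline{f_2}\,e^{-4\pi My^2/v}\,dx\,dy .
\]
The integral is a principal value, taken by removing shrinking discs centred at the poles. The $\theta_{M,\ell}=\theta_{M,0}|[\frac\ell{2M},0]$ form an orthonormal basis of the entire functions that obey the elliptic transformation law. The operators $[\frac\ell{2M},0]$ preserve the pairing, so $\Pi$ is the orthogonal projection onto this space. An element of $\SL_2(\Z)$ maps discs to discs and rescales the pairing. Hence it commutes with $\Pi$. By the transformation law of the $\theta_{M,\ell}$, it follows that $\widehat h(\Phi)$ is modular of weight $\nu-\frac12$. It also follows that each $\widehat h(\Phi)|\gamma$ is a linear combination of functions $\widehat h(\Phi')$ with $\Phi'\in\cB_\nu$.

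Put $G(y):=2\sqrt{M/v}\,e^{-4\pi My^2/v}$ and $\varrho(y):=\int_0^yG(t)\,dt-\frac12\sgn(y)$, with $\sgn(0)=0$. Unfolding the theta series gives
\[
\widehat h(\Phi)=\int_{\C/\Z}\Phi\,G\,dx\,dy .
\]
Away from the poles and the real line, $\Phi G\,dx\wedge dy=-d(\varrho\Phi\,dz)$. We apply Stokes' theorem with the jump of $\varrho$ moved to $y=\pm\delta$, and average over the two signs. There is no contribution from infinity, since $\Phi=O(e^{2\pi My^2/v})$ away from the poles. The jump contributes $h(\Phi)$. Near a pole $p$ we have
\[
\varrho(\im(p+\epsilon))=\varrho(\im p)+G(\im p)\frac{\epsilon-\overline\epsilon}{2i}+O(|\epsilon|^2).
\]
So a principal part $a_2\epsilon^{-2}+a_1\epsilon^{-1}$ contributes $2\pi ia_1\varrho(\im p)+\pi a_2G(\im p)$. With \eqref{eq:polar}, we obtain
\begin{equation}\label{eq:completion}
\widehat h(\Phi)=h(\Phi)+\sum_{\alpha\in\Q}C_\Phi(\alpha)q^{-M\alpha^2}\cdot
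\begin{cases}\varrho(\alpha v)&\text{if }\nu=1,\\ -2M\alpha\varrho(\alpha v)-\frac1{4\pi}G(\alpha v)&\text{if }\nu=2.\end{cases}
\end{equation}
In both cases, the derivative of the last factor with respect to $v$ is
\[
\sqrt M(4\pi)^{1-\nu}\alpha^{2-\nu}v^{\frac12-\nu}e^{-4\pi M\alpha^2v}.
\]
This proves \eqref{eq:shadow}. The factor tends to $0$ as $v\to\infty$, so the sum in \eqref{eq:completion} is the sum in \eqref{eq:fourier}. Finally, $h(\Phi)=O(e^{Kv})$ for some $K$, by Lemma \ref{lem:cusp}(2). The first paragraph transfers this bound to every cusp.
\end{proof}

\begin{proposition}\label{pro:bij}
The conjugate-linear map $\Phi\mapsto\xi\widehat h(\Phi)$ sends the reduced forms in $\cB_\nu$ onto $\Theta_\nu$. Its kernel consists of those without poles.
\end{proposition}

\begin{proof}
Consider first all $\Phi\in\cB_\nu$ with period $\frac1{2M}$. Their principal parts are determined by the numbers $c(\alpha,\beta)$ with $0\le\alpha<1$ and $\beta\in\Q/\frac1{2M}\Z$. By Lemma \ref{lem:exist} and averaging, every finitely supported choice of these numbers occurs. Every periodic function on $\Z$ is uniquely a finite combination of the characters $n\mapsto e(-2Mn\beta)$ with $\beta\in\Q/\frac1{2M}\Z$. So \eqref{eq:C} shows that $\Phi\mapsto C_\Phi$ is onto $\mathcal S$, and that $C_\Phi=0$ exactly when $\Phi$ has no poles.

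By \eqref{eq:polar}, replacing $z$ by $-z$ replaces $C_\Phi(\alpha)$ by $(-1)^\nu C_\Phi(-\alpha)$. Thus the reduced forms give exactly the $C\in\mathcal S$ of parity $(-1)^\nu$. These correspond bijectively to $\Theta_\nu$ under \eqref{eq:shadow}.
\end{proof}

For each $g\in\mathcal G$ we now fix a reduced form $\Phi_g\in\cB_{\nu(g)}$ with $\xi\widehat h(\Phi_g)=g$, and we take $H_g:=\widehat h(\Phi_g)$.

\subsection{Poles of higher order}
On weight $k$, consider the modified heat operator
\[
\cH:=D-\frac1{4M}\Big(\frac1{2\pi i}\frac\partial{\partial z}\Big)^2-\frac{2k-1}{24}E_2 .
\]
It raises the weight by $2$ and commutes with $\SL_2(\Z)$ and with all $[s]$; this follows from \cite[\S3]{EZ} and the transformation law of $E_2$. Thus $\cH\cJ_k\subset\cJ_{k+2}$. For functions $F$ of $\tau$ and for $\phi\in\cJ_k$,
\begin{equation}\label{eq:heat}
\cH(F\theta_{M,\ell})=(\cD F)\theta_{M,\ell},\qquad h(\cH\phi)=\cD h(\phi),
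\end{equation}
with $\cD$ taken in weight $k-\frac12$. The second identity holds because the $z$-derivatives integrate to zero.

\begin{proposition}\label{pro:decomp}
Let $\phi\in\cJ_k$ have poles of order at most $N$.
\begin{enumerate}
\item There is a unique $\widehat h(\phi)\in\cA_{k-\frac12}$ with holomorphic part $h(\phi)$. The map $\Pi$ defined on $\cJ_k$ by \eqref{eq:Pi} commutes with $\SL_2(\Z)$.
\item If $\phi$ is reduced, it is a finite sum
\[
\phi=f_0\theta_{M,0}+\sum_{2n+\nu(g)\le N}f_{g,n}\cH^n\Phi_g,\qquad f_0\in\cM_{k-\frac12},\quad f_{g,n}\in\cM_{k-2n-\nu(g)}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
If $N\ge1$, write $N=2n+\nu$ with $\nu\in\{1,2\}$. The expansion of $(\cH^n\Phi_{s,\nu})|[s]$ starts with a non-zero constant times $z^{-N}$. By \eqref{eq:laurent}, we can therefore remove all poles of order $N$ from $\phi$ by subtracting finitely many forms $f\cH^n\Phi_{s,\nu}$ with $f\in\cM_{k-N}$. By induction,
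\begin{equation}\label{eq:gen}
\phi=\chi+\sum_jf_j\cH^{n_j}\Phi_j,\qquad \Phi_j\in\cB_{\nu_j},\quad 2n_j+\nu_j\le N,
\end{equation}
where $\chi$ has no poles and the $f_j$ are weakly holomorphic.

The existence and uniqueness of $\widehat h(\phi)$ now follow from \eqref{eq:heat}, Proposition \ref{pro:shadow} and Lemma \ref{lem:A}. We also get $\Pi\phi=\chi+\sum_jf_j\cH^{n_j}\Pi\Phi_j$. Since $\Pi$ commutes with $\SL_2(\Z)$ on $\cB_\nu$, it does so on $\cJ_k$.

For (2), average \eqref{eq:gen} over the maps $z\mapsto\pm z+\frac b{2M}$, which commute with $\cH$. We may then assume that $\chi$ and the $\Phi_j$ are reduced. By Proposition \ref{pro:bij}, each $\Phi_j$ is a linear combination of the $\Phi_g$ with $\nu(g)=\nu_j$, plus a reduced form without poles. A reduced form of weight $k$ without poles lies in $\cM_{k-\frac12}\theta_{M,0}$.
\end{proof}

\section{Poles that are not torsion}

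Let $\psi$ be a meromorphic Jacobi form for $\Gamma$. Its polar set $Z\subset\C\times\HH$, taken modulo $\Z\tau+\Z$, is a finite branched cover of $\HH$. Let $\Sigma\subset\HH$ be the set over which $Z\to\HH$ fails to be a covering. It is discrete and $\Gamma$-invariant. By Lemma \ref{lem:cusp}, applied to the denominators of the forms $\psi|\gamma$, it avoids a horodisc at each cusp.

In this section, a \emph{pole} is a holomorphic germ $p(\tau)$, at a point of $\HH\setminus\Sigma$, whose graph lies in $Z$. There are finitely many poles modulo $\Z\tau+\Z$. They continue along every path in $\HH\setminus\Sigma$, and each stays bounded near a point of $\Sigma$.

\subsection{Monodromy and residues}
The first lemma is a case of a theorem of Corvaja and Zannier on elliptic logarithms (\cite{CZ}; see also \cite[Theorem 1.9]{Tr}), which builds on work of Shioda \cite{Shi}. We give a short proof in our setting.

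\begin{lemma}\label{lem:mono}
If a pole $p$ is not torsion, there is a loop in $\HH\setminus\Sigma$ along which it continues to $p+m\tau$, for some integer $m\ge1$.
\end{lemma}

\begin{proof}
Let $Z_0$ be the connected component of $Z$ over $\HH\setminus\Sigma$ that contains the graph of $p$. There are finitely many components modulo $\Z^2$. So the stabilizer of $Z_0$ in $\Gamma\ltimes\Z^2$ projects onto a subgroup $\Gamma'$ of finite index in $\Gamma$. Its intersection $T$ with $\Z^2$ is stable under $\Gamma'$, which acts irreducibly on $\Q^2$. If $T\ne0$, then $T$ has finite index and contains some $(m,0)$ with $m\geq1$. The lemma then follows from the connectedness of $Z_0$.

Suppose that $T=0$. Then $Z_0$ has finitely many sheets $p_1,\dots,p_n$. Let $p_0$ be their mean, and let $e_j$ be the $j$-th elementary symmetric function of $p_1-p_0,\dots,p_n-p_0$. These functions extend holomorphically to $\HH$. For $\gamma\in\Gamma'$, the functions $(c\tau+d)p_r(\gamma\tau)$ are a permutation of the $p_r(\tau)$, shifted by one element of $\Z\tau+\Z$. Hence $e_j$ has weight $-j$ for $\Gamma'$. For any $\gamma\in\SL_2(\Z)$, the functions $(c\tau+d)p_r(\gamma\tau)$ are poles of $\psi|\gamma$. By Lemma \ref{lem:cusp}, $e_j$ thus has polynomial growth at each cusp, so it is holomorphic there. For $j\geq1$ its weight is negative, so $e_j=0$. Therefore $n=1$.

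Now $p$ is holomorphic on $\HH$, and $(c\tau+d)p(\gamma\tau)-p(\tau)\in\Z\tau+\Z$ for $\gamma\in\Gamma'$. Differentiating twice and using Lemma \ref{lem:cusp}, we see that $p''$ is a cusp form of weight $3$ for $\Gamma'$. By the Eichler--Shimura theorem \cite[Theorem 8.4]{Sh}, a cusp form vanishes if it has an Eichler integral whose period polynomials are all real. So $p=\alpha\tau+\beta$ with $(\alpha,\beta)(\gamma-1)\in\Z^2$ for all $\gamma\in\Gamma'$. A hyperbolic $\gamma$ shows that $\alpha,\beta\in\Q$, a contradiction.
\end{proof}

Call two poles $p$ and $p'$ at the same point \emph{equivalent} if $p-p'$ or $p+p'$ is constant.

\begin{lemma}\label{lem:sep}
If a finite sum $\sum_pc_p\Res_{z=p}\psi$ with $c_p\in\C$ vanishes identically in $\tau$, then so does its subsum over each equivalence class.
\end{lemma}

\begin{proof}
Continue the relation to a horodisc at $0$, and put $\tau=-1/t$ with $\im t$ large. Then $t\,p(-1/t)$ is a pole of $\psi|S$, so it equals $\alpha_pt+\beta_p(t)$ as in Lemma \ref{lem:cusp}. Since $p=\alpha_p+\beta_p(t)/t$ and $\beta_p$ is periodic, $p$ and $p'$ are equivalent exactly when $\beta_p^2=\beta_{p'}^2$. By the definition of $\psi|S$,
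\[
\Res_{z=p}\psi(z;-1/t)=t^{k-1}e\big(M\beta_p(t)^2/t\big)\,Q_p(t,1/t),
\]
where
\[
Q_p(t,X):=\Res_{\epsilon=0}\Big[e\Big(M\big(\alpha_p^2t+2\alpha_p(\beta_p+\epsilon)+(2\beta_p\epsilon+\epsilon^2)X\big)\Big)(\psi|S)(\alpha_pt+\beta_p+\epsilon;t)\Big].
\]
Each $Q_p$ is a polynomial in $X$. Its coefficients and the $\beta_p$ have a common period $L$ in $t$. For fixed $t$, the entire function
\[
X\longmapsto\sum_pc_p\,e\big(M\beta_p(t)^2X\big)Q_p(t,X)
\]
therefore vanishes at $X=1/(t+Ln)$ for all $n\in\Z$, and hence identically. Outside a discrete set of $t$, inequivalent poles give different values $\beta_p(t)^2$. Distinct exponentials are linearly independent over $\C[X]$, so the subsum over each class vanishes. Now put $X=1/t$ and continue back.
\end{proof}

\subsection{Continuation of the coefficient}

\begin{proposition}\label{pro:nontorsion}
Let $\psi$ be reduced, with a pole that is not torsion. Then there is no non-empty open set $U$ on which $h(\psi)$ satisfies a non-trivial polynomial equation whose coefficients are meromorphic on $\HH$.
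\end{proposition}

\begin{proof}
Suppose that there is such a set. Shrink it to a disc $U\subset\HH\setminus\Sigma$ on which every pole is either a real constant or nowhere real. This is possible because, locally in $\tau$, only finitely many poles modulo $\Z$ come near the real line.

Consider functions $\omega$ on the poles modulo $\Z$ such that, for each $p$, we have $\omega(p+n\tau)=1$ for $n\gg0$ and $\omega(p+n\tau)=0$ for $n\ll0$. For such an $\omega$, put
\[
h_\omega:=\int_{iy}^{1+iy}\psi\,dz+2\pi i\sum_{p\bmod\Z}\big(\omega(p)-\mathbf 1_{\im p>y}\big)\Res_{z=p}\psi,
\]
where the line of integration avoids the poles. The sum is finite, and the residue theorem shows that $h_\omega$ does not depend on $y$. So $h_\omega$ is holomorphic, and it continues along any path in $\HH\setminus\Sigma$ if the values of $\omega$ are carried along with the poles. In particular, a loop $\sigma$ turns $h_\omega$ into $h_{\omega\circ\sigma^{-1}}$. On $U$ we have $h(\psi)=h_\omega$ for $\omega(p)=\frac12(1+\sgn\im p)$.

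Fix a pole $p$ that is not torsion, and a loop $\sigma$ as in Lemma \ref{lem:mono}. By our assumption, $h_\omega$ has only finitely many continuations along loops. Hence there are arbitrarily large $K$ with
\begin{equation}\label{eq:monodromy}
\sum_{p'\bmod\Z}\big(\omega(p')-\omega(\sigma^{-K}p')\big)\Res_{z=p'}\psi=0 .
\end{equation}
Let $p+\beta_1,\dots,p+\beta_J$ be the poles modulo $\Z$ that differ from $p$ by a constant. Since $\psi$ is even, the class of $p+n\tau$ consists of the poles $\pm(p+n\tau+\beta_j)$. The loop $\sigma^{-K}$ takes them to $\pm(p+(n-Km)\tau+\beta_j)$. Choose $n$ large, and then $K$ large in terms of $n$. The coefficient of $\pm(p+n\tau+\beta_j)$ in \eqref{eq:monodromy} is then $\pm1$. The residues of an even function at opposite points are opposite. Lemma \ref{lem:sep} therefore gives $\sum_j\Res_{z=p+n\tau+\beta_j}\psi=0$. By the elliptic transformation law,
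\[
\sum_j\Res_{z=p+\beta_j}\big(e(-2Mnz)\psi(z;\tau)\big)=0\qquad\text{for all large }n.
\]

The function in parentheses has period $\frac1{2M}$, so we may restrict the sum to representatives of the $\beta_j$ modulo $\frac1{2M}\Z$. For fixed $\tau$, it then reads $\sum_jx_j^nP_j(n)=0$. Here the $x_j=e(-2M(p+\beta_j))$ are distinct and non-zero. The coefficients of the polynomial $P_j$ are non-zero multiples of those of the principal part of $\psi$ at $p+\beta_j$. Such an identity for all large $n$ forces every $P_j$ to vanish. This contradicts the fact that $p$ is a pole.
\end{proof}

\section{Proof of the main theorems}

Both theorems rest on the following statement about a single coefficient.

\begin{theorem}\label{thm:3}
Let $\phi$ and $U$ be as in Theorem \ref{thm:1}, fix $\ell$, and let $\psi_\ell$ be as in \eqref{eq:psi}. If $\psi_\ell$ has a pole that is not torsion, then $h_\ell|_U$ is transcendental over the field of meromorphic functions on $\HH$. Otherwise $h_\ell$ is the holomorphic part of $\widehat h_\ell:=\widehat h(\psi_\ell)$, and there are unique weakly holomorphic modular forms $f_0$ and $f_{g,n}$, of the weights given in Proposition \ref{pro:decomp}, such that
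\begin{equation}\label{eq:inverse}
\psi_\ell=f_0\theta_{M,0}+\sum_{g,n}f_{g,n}\cH^n\Phi_g,\qquad \widehat h_\ell=f_0+\sum_{g,n}f_{g,n}\cD^nH_g .
\end{equation}
In this case, let $N_\ell\geq0$ be the highest order of a pole of $\psi_\ell$.
\begin{enumerate}
\item We have $h_\ell=0$ if and only if $\psi_\ell=0$, and $h_\ell\in\cM_{k-\frac12}$ if and only if $N_\ell=0$.
\item If $N_\ell\ge1$, the smallest depth of an almost harmonic Maass form of weight $k-\frac12$ with holomorphic part $h_\ell$ is $\lfloor\frac{N_\ell-1}2\rfloor$.
\item If $N_\ell\ge1$, then $h_\ell$ is the holomorphic part of a harmonic weak Maass form of weight $k-\frac12$ if and only if $k\in\{1,2\}$ and $\psi_\ell\in\cB_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:star}, $h_\ell=h(\psi_\ell)$, so the first assertion is Proposition \ref{pro:nontorsion}. Suppose that $\psi_\ell\in\cJ_k$. Proposition \ref{pro:decomp} gives the first expansion in \eqref{eq:inverse}, with $2n+\nu(g)\le N_\ell$ in every term. The second expansion follows from the first by \eqref{eq:heat}. By Lemma \ref{lem:A}, the coefficients are determined by $h_\ell$.

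The poles of $\cH^n\Phi_g$ have order at most $2n+\nu(g)$. Hence
\[
N_\ell=\max\{2n+\nu(g):f_{g,n}\ne0\},
\]
where the maximum of the empty set is $0$. This proves (1). Since $\nu(g)\in\{1,2\}$, the largest $n$ that occurs is $\lfloor\frac{N_\ell-1}2\rfloor$, and (2) follows from Lemma \ref{lem:A}(1). Part (3) follows from Lemma \ref{lem:A}(2) and Proposition \ref{pro:shadow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemma \ref{lem:star}, $\phi^{\ev}$ is a sum of translates of the $\psi_\ell$ by torsion points. Conversely, each $\psi_\ell=(\phi^{\ev})_\ell$ is a linear combination of such translates of $\phi^{\ev}$. So $\phi^{\ev}$ has only torsion poles exactly when all $\psi_\ell$ do, and then $N=\max_\ell N_\ell$. Likewise, $\phi^{\ev}=0$ exactly when all $\psi_\ell$ vanish.

The holomorphic part of an almost harmonic Maass form is holomorphic on $\HH$. Thus Theorem \ref{thm:3} gives every assertion except the transformation law of $\widehat{\mathbf h}(\phi):=(\widehat h_\ell)_\ell$. For this, note that $\sum_\ell\widehat h_\ell\theta_{M,\ell}=\Pi\phi^{\ev}$, which is invariant under $\Gamma$ by Lemma \ref{lem:star} and Proposition \ref{pro:decomp}(1).
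\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By \eqref{eq:inverse} and Lemma \ref{lem:A}, the map $\widehat h$ is a bijection from the reduced forms in $\cJ_k$ onto $\cA_{k-\frac12}$. Lemma \ref{lem:star} then shows that, for any vector $(F_\ell)_\ell$ with entries in $\cA_{k-\frac12}$, there is exactly one $\phi\in\cJ_k$ with
\[
\phi^*=\phi,\qquad \Pi\phi=\sum_\ell F_\ell\theta_{M,\ell}.
\]
Suppose that the vector lies in $\mathbf A_{k-\frac12,M}(\Gamma)$, and let $\gamma\in\Gamma$. Since $*$ and $\Pi$ commute with $\gamma$, the form $\phi|\gamma$ satisfies the same two equations. Hence $\phi|\gamma=\phi$, which proves the first isomorphism.

The function $\wp'(Mz)$ is a meromorphic Jacobi form of weight $3$ and index $0$ whose zeros and poles are all torsion. Multiplication by it is therefore a bijection $J^{\rm tor}_{k,M}(\Gamma)\to J^{\rm tor}_{k+3,M}(\Gamma)$. By \eqref{eq:star}, $(\wp'(Mz)\phi)^*=-\wp'(Mz)\phi^*$. So this bijection takes the $(-1)$-eigenspace of $*$ onto the $(+1)$-eigenspace, and vice versa. Since $\widehat{\mathbf h}$ vanishes on the $(-1)$-eigenspaces, the second isomorphism follows from the first, applied in weights $k$ and $k+3$.
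\end{proof}

\begin{remark}
Consider the Kac--Wakimoto form $\phi=\vartheta(z+\frac12)^m/\vartheta(z)^n$ with $m>n>0$ even, so that $k=M=\frac{m-n}2$. Then $\phi_\ell$ has poles of order $n$ at the points of $\frac{\ell\tau}{2M}+\Z\tau+\frac1{2M}\Z$, and no others. If $M\nmid\ell$, this set is disjoint from its negative. If $M\mid\ell$, then $\phi_\ell$ is even. In both cases $N_\ell=n$, so every $h_\ell$ has depth exactly $\frac n2-1$. The depth obtained in \cite{BF}, which is $\frac n2$ in the normalization used there, is thus optimal for each canonical coefficient.
\end{remark}

\end{document}
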